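\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\newenvironment{pf}{\par\medskip\noindent{\em Proof. }}{\hfill $\square$\par\medskip}
\newenvironment{pfof}[1]{\par\medskip\noindent{\em Proof of #1. }}{\hfill $\square$\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\curlyI}{\mathcal{I}}
\newcommand{\curlyL}{\mathcal{L}}

\title{Enumerating limit groups with Bass--Serre theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Groves and Wilton that limit groups can be listed by an algorithm, without repetition. Centralizers and subgroup presentations in iterated extensions of centralizers are computed using Bass--Serre theory alone, in place of local retractions and algorithms for relatively hyperbolic groups. The computation halts because of an elementary finiteness property of orbits of abelian subgroups.
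\end{abstract}

A finitely generated group is called a \emph{limit group} if each of its finite subsets is mapped injectively by some homomorphism to a free group. By a theorem of O.~Kharlampovich and A.~Miasnikov \cite{KM98}, these are exactly the finitely generated subgroups of the groups built from free groups by repeatedly extending centralizers. We write $\curlyL$ for the class of limit groups and $\curlyI$ for the class of these iterated extensions.

Following \cite{GW}, call a class of groups \emph{recursively enumerable} if an algorithm lists finite presentations of its members so that every isomorphism type occurs, and \emph{recursive} if every type can be made to occur exactly once. D.~Groves and H.~Wilton answered a question of T.~Delzant by showing that $\curlyL$ is recursive. Our purpose is to simplify the proof.

\begin{letterthm}[Corollary \ref{recursive}]\label{A}
There is an algorithm that lists finite presentations of limit groups, exactly one from each isomorphism class.
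\end{letterthm}

As in \cite{GW}, we start from the theorem of Kharlampovich and Miasnikov, and at the very end we delete repetitions using the solution to the isomorphism problem \cite{BKM,DG}. We do not reprove these two results. What lies between them is the problem of computing centralizers and subgroup presentations in the groups of $\curlyI$. For presentations, Groves and Wilton use Wilton's theorem that limit groups have local retractions \cite{Wilton}. For centralizers, they use relative hyperbolicity \cite{Al,Da1}, F.~Dahmani's algorithms for finding relatively hyperbolic structures and solving equations \cite{Da2,Da3}, and D.~Osin's algorithm for extracting roots \cite{Osin}. We replace all of this by a direct induction that uses only the basic theory of groups acting on trees \cite{Serre}.

\begin{letterthm}[Theorem \ref{algorithms}]\label{B}
Given a construction of a group $\Gamma\in\curlyI$, one can compute a finite presentation for any finitely generated subgroup of $\Gamma$, and generators for the centralizer of any element.
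\end{letterthm}

The conclusions of Theorem \ref{B} have been reached by other routes. Kharlampovich and Miasnikov computed subgroup presentations in \cite{KM06}, and graphs labelled by infinite words solve many problems about subgroups and centralizers \cite{MRS,KMRS,NS}. The closest argument to ours is that of I.~Bumagin and J.~Macdonald \cite{BM}, who generalize Theorem \ref{A}. They apply the folding algorithm of I.~Kapovich, R.~Weidmann and Miasnikov \cite{KWM} one extension at a time, carrying a coset problem through the induction. Our induction has the same shape. Its delicate point is to know when to stop searching for a power of an element in a given coset. Bumagin and Macdonald handle this with semi-canonical forms for paths and with local relative quasiconvexity. Our contribution is to observe that the following statement suffices, and that it has a one-page proof from first principles.

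\begin{letterthm}[Theorem \ref{orbits}]\label{C}
Let $H$ be a finitely generated subgroup of $\Gamma\in\curlyI$. In the coset space $H\backslash\Gamma$, orbits of distinct maximal abelian subgroups of $\Gamma$ have finite intersection.
\end{letterthm}

Two further ideas are borrowed. The charts of Section \ref{charts} are immersions of graphs of groups in the sense of J.~Stallings and H.~Bass \cite{St,Bass}, or the folded graphs of \cite{KWM}; we find them by exhaustive search, so no folding moves are needed. The use of acylindricity to keep two axes apart, in the proof of Theorem \ref{C}, also occurs in \cite{Wilton}.

\section{Extensions of centralizers}\label{setup}

We write $Z_G(c)$ for the centralizer of $c$ in $G$, and abbreviate $Z_\Gamma$ to $Z$.

\begin{defn}
A \emph{construction} of \emph{height} $k$ for a group $\Gamma$ is a sequence $1=G_0,G_1,\ldots,G_k=\Gamma$ with
\[
G_{i+1}=G_i*_{C_i}(C_i\times\Z^{n_i}),\qquad n_i\geq1 .
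\]
It begins with some steps in which $C_i=1$ and $n_i=1$, and these build a free group. In every later step $C_i=Z_{G_i}(c_i)$ for some $c_i\neq1$. The class $\curlyI$ consists of the groups that have a construction.
\end{defn}

The generators of $G_{i+1}$ are those of $G_i$ together with a basis of $\Z^{n_i}$. A construction is specified by the integers $n_i$ and by words for the $c_i$. Generators for the $C_i$ are not part of the data.

\begin{thm}[\cite{KM98}; see also \cite{CG}]\label{embedding}
Up to isomorphism, the limit groups are the finitely generated subgroups of the groups in $\curlyI$.
\end{thm}

In a limit group, the centralizer of an element $u\neq1$ is abelian and malnormal, since a counterexample would involve finitely many elements and would survive in some free group. In particular, it is the only maximal abelian subgroup containing $u$.

All our inductions are on height, and all are trivial in height zero. Until the end of Section \ref{effective}, we write the last step in the construction of $\Gamma$ as
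\[
\Gamma=G*_CP,
\]
where $P$ is abelian and $C$ is either trivial or equal to $Z_G(c)$. Let $T$ be the Bass--Serre tree. Each edge joins a \emph{$G$-vertex} to a \emph{$P$-vertex}. For a subgroup $H\leq\Gamma$ and a vertex or edge $x$, the stabilizer of $x$ in $H$ is denoted by $H_x$. The group $\Gamma$ is transitive on edges, and $\Gamma_p$ is transitive on the edges at the vertex $p$.

A \emph{corner} is an ordered pair $(e,f)$ of distinct edges that meet at a $G$-vertex. Because $C$ is malnormal in $G$, every corner satisfies
\[
\Gamma_e\cap\Gamma_f=1 .
\]
Every segment of length three contains a corner, and so does every segment between distinct $P$-vertices.

\begin{lem}\label{types}
For $1\neq u\in\Gamma$, exactly one of the following holds.
\begin{enumerate}
\item[(i)] The element $u$ fixes a $P$-vertex $p$, and $Z(u)=\Gamma_p$.
\item[(ii)] The element $u$ fixes a $G$-vertex $p$ and no other vertex, and $Z(u)\leq\Gamma_p$.
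\item[(iii)] The element $u$ is hyperbolic, and $Z(u)$ is an infinite cyclic group acting freely by translations on the axis of $u$.
\end{enumerate}
In particular, all abelian subgroups of $\Gamma$ are finitely generated.
\end{lem}
\begin{pf}
If $u$ is elliptic then $Z(u)$ preserves its fixed subtree. This subtree contains no corner, so it has at most one $P$-vertex. If it has one, $p$ say, then $Z(u)\leq\Gamma_p$, with equality because $\Gamma_p$ is abelian. If it has none then it is a single $G$-vertex. If $u$ is hyperbolic then $Z(u)$ acts on its axis by translations, and the action is faithful because the axis contains a corner. The last assertion follows by induction.
\end{pf}

We call (i), (ii) or (iii) the \emph{type} of $Z(u)$. Conjugate centralizers have the same type.

\section{Charts for subgroups}\label{charts}

Let $H\leq\Gamma$ be generated by a finite set $S$. A \emph{core} for $H$ is an $H$-invariant subtree $U\subseteq T$ with $H\backslash U$ finite. If $W$ is a finite subtree containing a vertex $v$ and the set $Sv$, then $HW$ is connected and hence is a core. So every finite set of vertices lies in a core. A chart is a finite description of the action of $H$ on a core.

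\begin{defn}
A \emph{chart} for $H$ consists of:
\begin{itemize}
\item non-empty finite subtrees $Y_0\subseteq Y$ of $T$ such that every edge of $Y$ meets $Y_0$;
\item for each vertex $q\in Y$, an element $h_q\in H$ with $h_qq\in Y_0$, where $h_q=1$ if $q\in Y_0$;
\item for each vertex $p\in Y_0$, a finitely generated subgroup $K_p\leq H_p$.
\end{itemize}
For $q\in Y$ put $K_q=h_q^{-1}K_{h_qq}h_q$. We require the following.
\begin{enumerate}
\item[(a)] If $e$ is an edge of $Y$ with endpoints $p$ and $q$, then $K_p\cap\Gamma_e=K_q\cap\Gamma_e$. Call this group $K_e$.
\item[(b)] For $p\in Y_0$, consider the pairs $(q,e)$ in which $e$ is an edge of $Y$ and $q$ is an endpoint of $e$ with $h_qq=p$. Distinct pairs give edges $h_qe$ in distinct $K_p$-orbits.
\item[(c)] The groups $K_p$ and the elements $h_q$ generate $H$.
\end{enumerate}
\end{defn}

Identifying each vertex $q$ of $Y$ with $h_qq$ gives a finite graph of groups, with maximal tree $Y_0$, vertex groups $K_p$ and edge groups $K_e$. Its fundamental group $\Pi$ is generated by the groups $K_p$, for $p\in Y_0$, and letters $t_q$, for $q\in Y$. The relations are $t_q=1$ for $q\in Y_0$, and
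\begin{equation}\label{relations}
t_p^{-1}(h_pkh_p^{-1})t_p=t_q^{-1}(h_qkh_q^{-1})t_q
\end{equation}
for each edge $e=[p,q]$ of $Y$ and each generator $k$ of $K_e$. The elements in brackets are read in $K_{h_pp}$ and $K_{h_qq}$ respectively. Let $\phi:\Pi\to H$ be the homomorphism that is the inclusion on each $K_p$ and sends $t_q$ to $h_q$.

\begin{lem}\label{sound}
For any chart, $\phi$ is an isomorphism. Moreover, $K_p=H_p$ for all $p\in Y_0$, and distinct vertices of $Y_0$ lie in distinct $H$-orbits.
\end{lem}
\begin{pf}
The Bass--Serre tree $T'$ of $\Pi$ contains a copy of $Y$, and the inclusion $Y\to T$ extends to a $\phi$-equivariant map $T'\to T$. The edges of $T'$ at $p\in Y_0$ form one $K_p$-orbit for each pair $(q,e)$ in (b). This orbit is a copy of $K_p/h_qK_eh_q^{-1}$, and it maps onto the $K_p$-orbit of $h_qe$. By (a), $h_qK_eh_q^{-1}$ is the whole stabilizer of $h_qe$ in $K_p$, so each orbit maps injectively. By (b), different orbits have disjoint images.

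Thus $T'\to T$ is a locally injective map of trees, and so it is injective. It follows that $\ker\phi$ acts trivially on $T'$. Hence $\ker\phi$ lies in a vertex group $K_p$, and is trivial. By (c), $\phi$ is onto. The other assertions hold for the action of $\Pi$ on $T'$, and therefore for the action of $H$ on the image of $T'$.
\end{pf}

\begin{lem}\label{exists}
For every finite set $V$ of vertices of $T$, there is a chart for $H$ with $V\subseteq HY_0$.
\end{lem}
\begin{pf}
Take a core $U\supseteq V$. Lift a maximal tree of $H\backslash U$ to a subtree $Y_0$. Form $Y$ by adding, for each remaining edge of $H\backslash U$, one lift that meets $Y_0$, and choose the elements $h_q$. The groups $H_p$, for $p\in Y_0$, and the $h_q$ generate $H$ \cite[I.5.4]{Serre}. As $H$ is finitely generated, finitely many elements from each $H_p$ suffice. Let $K_p$ be generated by these elements and by the groups $H_{h_qe}$, for the pairs $(q,e)$ in (b). The latter groups are abelian, hence finitely generated.

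Now (c) holds by construction, and both sides of (a) equal $H_e$. Finally, (b) holds because no element of $H$ carries an edge of $Y$ to a different edge of $Y$, or one endpoint of an edge to the other.
\end{pf}

Taking $V=\{v\}$ in the last two lemmas gives the following.

\begin{cor}\label{fg}
The group $H_v$ is finitely generated for every vertex $v$ of $T$.
\end{cor}

\section{Orbits of abelian subgroups}

The group $\Gamma$ acts on $H\backslash\Gamma$ by right multiplication.

\begin{thm}\label{orbits}
Let $\Gamma\in\curlyI$, let $H\leq\Gamma$ be finitely generated, and let $A$ and $B$ be distinct maximal abelian subgroups of $\Gamma$. Then each $A$-orbit in $H\backslash\Gamma$ meets each $B$-orbit in a finite set.
\end{thm}

We first record what the inductive hypothesis says about $T$. Given a core $U$ for $H$ and an edge $e$ of $T$, set
\[
X_e=\{Hg\in H\backslash\Gamma : ge\subseteq U\}.
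\]

\begin{lem}\label{corners}
Suppose that Theorem \ref{orbits} holds for $G$. Let $p$ be a $G$-vertex and let $D$ be a maximal abelian subgroup of $\Gamma_p$.
\begin{enumerate}
\item[(1)] If $E\neq D$ is a maximal abelian subgroup of $\Gamma_p$, then each $D$-orbit in $H\backslash\Gamma$ meets each $E$-orbit in a finite set.
\item[(2)] If $e$ is an edge at $p$ with $\Gamma_e\neq D$, then each $D$-orbit meets $X_e$ in a finite set.
\item[(3)] If $(e,f)$ is a corner at $p$, then $X_e\cap X_f$ is finite.
\end{enumerate}
\end{lem}
\begin{pf}
The stabilizer of $Hg$ in $\Gamma_p$ is $g^{-1}H_{gp}g$, which is finitely generated by Corollary \ref{fg}. So every $\Gamma_p$-orbit in $H\backslash\Gamma$ is the coset space of a finitely generated subgroup of $\Gamma_p\cong G$. This gives (1).

The set $X_e$ is a union of finitely many $\Gamma_e$-orbits, one for each edge of $H\backslash U$. If $C=1$ then $X_e$ is finite and we are done. Otherwise $\Gamma_e$ is maximal abelian in $\Gamma_p$, so (2) follows from (1). Applying (2) to the finitely many $\Gamma_f$-orbits in $X_f$ gives (3).
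\end{pf}

\begin{pfof}{Theorem \ref{orbits}}
By induction, Lemma \ref{corners} is available. Suppose that an $A$-orbit and a $B$-orbit have infinite intersection. After replacing $H$ by a conjugate, both contain the coset $H$. So there are infinite sequences $a_i\in A$ and $b_i\in B$ for which the cosets $Ha_i=Hb_i$ are pairwise distinct.

Let $p$ be the vertex that Lemma \ref{types} assigns to $A$ or, in type (iii), any vertex of the axis of $A$. Choose $q$ for $B$ in the same way, and let $U$ be a core containing $p$ and $q$. Consider the segments
\[
J_i=[a_i^{-1}p,\;b_i^{-1}q].
\]
Since $a_ib_i^{-1}\in H$, both endpoints of $a_iJ_i$ lie in $U$, and hence $a_iJ_i\subseteq U$. That is,
\begin{equation}\label{key}
Ha_i=Hb_i\in X_e\quad\text{for every edge $e$ of $J_i$.}
\end{equation}
By Lemma \ref{corners}(3), no corner lies in infinitely many of the $J_i$.

Suppose that $A$ has type (iii), with axis $L$. We claim that the nearest-point projections of the vertices $b_i^{-1}q$ to $L$ form a bounded set. This is clear if $B$ fixes $q$. Otherwise these vertices lie on the axis of $B$, whose projection to $L$ is bounded unless the two axes share a ray. In that event the commutator of generators of $A$ and $B$ would fix a subray, hence a corner, and so would be trivial. As $A\neq B$, the claim follows. On the other hand, the vertices $a_i^{-1}p$ of $L$ are distinct, so a subsequence tends to an end of $L$. Therefore some segment of $L$ of length three lies in infinitely many $J_i$, a contradiction. By symmetry, $B$ does not have type (iii) either.

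So $A$ fixes $p$, $B$ fixes $q$, and $J_i=[p,q]$ for all $i$. If $p=q$ then $p$ is a $G$-vertex, since otherwise $A=\Gamma_p=B$, and this contradicts Lemma \ref{corners}(1). If $p\neq q$ then, as $[p,q]$ contains no corner, one of its endpoints is a $G$-vertex. By symmetry we may take this to be $p$. Then $A$ has type (ii), so $A\neq\Gamma_e$, where $e$ is the first edge of $[p,q]$. Now \eqref{key} contradicts Lemma \ref{corners}(2).
\end{pfof}

From now on, Lemma \ref{corners} holds unconditionally.

\section{Effective coherence}\label{effective}

Elements are given as words. Subgroups, whether input or output, are given by finite generating sets.

\begin{thm}\label{algorithms}
There are algorithms that take a construction of $\Gamma\in\curlyI$ and solve the following problems.
\begin{enumerate}
\item[(P)] Given $H\leq\Gamma$, compute a finite presentation of $H$ whose generators are specified elements of $\Gamma$.
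\item[(D)] Given $H\leq\Gamma$, an abelian subgroup $A\leq\Gamma$ and $g\in\Gamma$, compute $H\cap A$ and decide whether $g\in HA$.
\item[(Z)] Given non-trivial $u,w\in\Gamma$, compute $Z(u)$ and decide whether it is conjugate to $Z(w)$.
\end{enumerate}
\end{thm}

The case $A=1$ of (D) is the membership problem. We shall reduce the three problems for $\Gamma$, uniformly, to the same problems for $G$. The theorem then follows by recursion on height.

Assume therefore that all three are solved in $G$. Using (Z) and (P) in $G$, compute generators and a presentation for $C$, and hence for $P$. In $P$, problems (P) and (D) are linear algebra over $\Z$. Membership of $C$ is decidable in both $G$ and $P$, so we can put elements of $\Gamma$ into reduced form. This solves the word problem in $\Gamma$, and lets us compute segments in $T$ and the action of $\Gamma$ on $T$. Conjugating into $G$ or $P$, we can solve (P) and (D) in every vertex stabilizer, and (Z) in the stabilizer of every $G$-vertex.

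We can also decide whether an element $u$ is elliptic. Indeed, for any vertex $v$, the midpoint of $[v,uv]$ is a vertex that is fixed by $u$ if $u$ is elliptic, and lies on the axis otherwise. Finally, once we know that there is a vertex, or an element of a given subgroup, with some decidable property, we can find one by search. We do so without further comment.

\begin{lem}\label{compute}
Problem (P) is solvable in $\Gamma$. Furthermore, given $H\leq\Gamma$ and vertices $v$ and $v'$, one can compute $H_v$ and decide whether $v'\in Hv$.
\end{lem}
\begin{pf}
Search for a chart for $H$, together with elements of $H$ that carry $v$ and $v'$ into $Y_0$ and words that witness (c). All elements of $H$ in these data are written as words in its generators. Each candidate can be checked. For (a), compute the two intersections using (D) in $\Gamma_p$ and $\Gamma_q$, and compare them in the abelian group $\Gamma_e$. For (b), observe that two edges $e$ and $ge$ at $p$, where $g\in\Gamma_p$, lie in the same $K_p$-orbit exactly when $g\in K_p\Gamma_e$; this is (D) in $\Gamma_p$. The other conditions need only the word problem and the action on $T$. By Lemma \ref{exists}, the search halts.

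Lemma \ref{sound} now gives $H_v$, as a known conjugate of some $K_p$. It also shows that $v'\in Hv$ if and only if $v$ and $v'$ were carried to the same vertex of $Y_0$. Lastly, (P) in the vertex stabilizers provides presentations of the groups $K_p$, and adding the letters $t_q$ and their relations gives a finite presentation of $\Pi\cong H$.
\end{pf}

\begin{lem}\label{cosets}
Problem (D) is solvable in $\Gamma$.
\end{lem}
\begin{pf}
By Lemma \ref{types}, either $A$ fixes a vertex, or its given generators are all powers of one hyperbolic element of $A$. Search for both possibilities in parallel.

Suppose that $A$ fixes $p$. Then $H\cap A=H_p\cap A$. If $gp\notin Hp$ then $g\notin HA$. If $gp=hp$ with $h\in H$, then $g\in HA$ if and only if $h^{-1}g\in H_pA$. So Lemma \ref{compute} reduces the problem to (D) in $\Gamma_p$. In particular, taking $A=1$, we can decide membership of $H$.

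Suppose that $A=\langle u\rangle$ with $u$ hyperbolic, and let $p$ be a vertex of the axis. As in Section \ref{charts}, construct a finite subtree $W$, containing $p$ and $gp$, such that $U=HW$ is a core. By Lemma \ref{compute}, we can decide whether a vertex lies in $U$. Find the least $n\geq1$ such that either
\[
u^n\in H,\qquad\text{or}\qquad u^np\notin U\ \text{ and }\ u^{-n}p\notin U .
\]
Such an $n$ exists. For if the second alternative never holds then $U$ contains a ray of the axis. Taking a corner $(e,f)$ in the axis, we then have $Hu^m\in X_e\cap X_f$ for infinitely many $m$. By Lemma \ref{corners}(3) two of these cosets coincide, so $H$ contains a positive power of $u$.

In the first alternative, $H\cap A=\langle u^n\rangle$. In the second, $u^mp\notin U$ whenever $|m|\geq n$, because $U$ is a subtree containing $p$. Since $Hp$ and $Hgp$ lie in $U$, no such $u^m$ belongs to $H$ or to $Hg$; in particular, $H\cap A=1$. In either case, $g\in HA$ if and only if $gu^{-m}\in H$ for some $m$ with $|m|<n$, and this can be decided.
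\end{pf}

\begin{lem}\label{centralizers}
Problem (Z) is solvable in $\Gamma$.
\end{lem}
\begin{pf}
Suppose that $u$ fixes a $G$-vertex $p$, and let $e$ be an edge at $p$. Then $u$ fixes a $P$-vertex if and only if $C\neq1$ and $Z_{\Gamma_p}(u)$ is conjugate to $\Gamma_e$ in $\Gamma_p$. As $C=Z_G(c)$ when $C\neq 1$, this is decided by (Z) in $G$. So we can determine the type of $Z(u)$ and, in types (i) and (ii), find the vertex $p$ of Lemma \ref{types}. The same goes for $w$. Centralizers of different types are not conjugate, and to compute $Z(u)$ we are free to take $w=u$. So assume that the types agree.

In type (i), $Z(u)=\Gamma_p$ and the two centralizers are conjugate. In type (ii), replace $w$ by a conjugate that fixes $p$. Then $p$ is the only vertex fixed by either centralizer, so any conjugating element lies in $\Gamma_p$, and we apply (Z) in $\Gamma_p$.

In type (iii), fix a corner $(e,f)$ in the axis of $u$, and list representatives $(e',f')$ for the finitely many $\langle w\rangle$-orbits of corners in the axis of $w$. For each, choose $x,y\in\Gamma$ with $xe=e'$ and $yf=f'$. The elements that carry $(e,f)$ to $(e',f')$ form the set $x\Gamma_e\cap y\Gamma_f$. This set has at most one element, and it is non-empty if and only if $x^{-1}y\in\Gamma_e\Gamma_f$. By Lemma \ref{cosets}, we can therefore compute the finite set $F$ of elements $g$ that carry $(e,f)$ to a listed corner and satisfy $[gug^{-1},w]=1$.

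Every element of $F$ conjugates $Z(u)$ to $Z(w)$. Conversely, any element that does so carries the axis of $u$ to the axis of $w$, and hence lies in $\langle w\rangle F$. So the centralizers are conjugate if and only if $F\neq\emptyset$. When $w=u$, malnormality gives $F\subseteq Z(u)$, and $F\cup\{u\}$ generates $Z(u)$.
\end{pf}

This completes the proof of Theorem \ref{algorithms}.

\section{Enumerating $\curlyI$ and $\curlyL$}

\begin{cor}\label{re}
Both $\curlyI$ and $\curlyL$ are recursively enumerable.
\end{cor}
\begin{pf}
Theorem \ref{algorithms} solves the word problem at each step of a construction, so we can check that the words $c_i$ are non-trivial, and hence list all constructions. Applying (P) to the whole group enumerates $\curlyI$. Applying (P) to every finite set of words enumerates $\curlyL$, by Theorem \ref{embedding}.
\end{pf}

So far we have used only Theorem \ref{embedding} and Bass--Serre theory. To remove repetitions we quote the same result as \cite{GW}.

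\begin{thm}[\cite{BKM}; see also \cite{DG}]\label{iso}
There is an algorithm that decides whether two finite presentations, each known to define a limit group, define isomorphic groups.
\end{thm}

\begin{cor}\label{recursive}
The class $\curlyL$ is recursive.
\end{cor}
\begin{pf}
Run the enumeration of $\curlyL$ from Corollary \ref{re}. Compare each presentation with its finitely many predecessors, using Theorem \ref{iso}, and print it only if it defines a new isomorphism type.
\end{pf}

\begin{rem}
Any proof of Corollary \ref{recursive} must quote or reprove Theorem \ref{iso}. Indeed, given a list without repetitions and two presentations of limit groups, one can locate both groups in the list by searching through Tietze transformations, and then compare their positions.
\end{rem}

\section{Recognition algorithms}

The main application in \cite{GW} needs only Corollary \ref{re}, together with G.~Makanin's theorem that the universal theory of a free group is decidable \cite{Makanin}. It is therefore now independent of local retractions and relative hyperbolicity. We recall the deduction, which is due to Groves and Wilton.

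\begin{cor}
From a finite presentation of a group $Q$ and a solution to its word problem, one can decide whether $Q\in\curlyL$.
\end{cor}
\begin{pf}
Run two searches in parallel. The first looks for Tietze transformations from the given presentation to one in the list of Corollary \ref{re}. It succeeds exactly when $Q\in\curlyL$. The second looks for a finite set of non-trivial elements of $Q$ such that every homomorphism from $Q$ to the free group of rank two kills at least one of them. For a fixed finite set this condition is a universal sentence, which Makanin's algorithm decides. The second search succeeds exactly when $Q\notin\curlyL$.
\end{pf}

\end{document}
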